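# Doubly Periodic Solutions of the Negative KdV and Negative Modified KdV Equations and the Static Solutions of $N$-Component $\phi^4$ Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traveling waves of the negative order KdV (nKdV) and modified KdV (nmKdV) equations are known to be static solutions of $\phi^4$ field theory. We show that this connection survives without the traveling wave ansatz. Every real nKdV solution that is periodic in both $x$ and $t$ comes from a static solution of a $\phi^4$ theory with a finite number $N$ of components. We classify all the positive ones. They form $N$-dimensional tori, one for each convex chain of $N$ lattice points, and each torus exists exactly when the mass $\mathcal A$ exceeds a threshold. Traveling waves exhaust these solutions if and only if $\mathcal A\le2$. The largest $N$ that occurs is asymptotic to $(\mathcal A/2\pi^2)^{1/3}\ln\mathcal A$. The classification carries over to the defocusing nmKdV equation, and a complex form of the connection holds in the focusing case.

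## I. Introduction

The negative flows of the KdV and mKdV hierarchies [2, 3] are integrable equations related to the Camassa–Holm and sine-Gordon equations. We write the nKdV equation as
$$u_{xx}+vu=0,\qquad v_t=(u^2)_x . \tag{1.1}$$
Where $u\ne0$, this is the Lou form $(u_{xx}/u)_t+2uu_x=0$. The nmKdV equation (nmKdV-1 in [1]) is
$$\tilde u_{xt}=\sigma\tilde u,\qquad \sigma_x=\mp4\tilde u\tilde u_t , \tag{1.2}$$
with the upper sign in the focusing case.

Qiao and Li [4] reduced the traveling waves of Eq. (1.1) to
$$\phi''=a\phi+b\phi^3 . \tag{1.3}$$
Khare, Cooper and Saxena [1] extended this reduction to Eq. (1.2), listed 32 solutions, and asked whether the list is complete. Since Eq. (1.3) is solved by one elliptic quadrature, essentially different solutions must lie outside the traveling class.

A periodic traveling wave is periodic in both $x$ and $t$, and this is the only property we retain. A smooth solution of Eq. (1.1) with $u\not\equiv0$ is called *doubly periodic* if $u^2$ and $v$ have period $\pi$ in $x$ and period $T$ in $t$. The periods need not be minimal, and the value $\pi$ is fixed by scaling. The *mass* is
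$$\mathcal A=\frac1{2\pi^2}\int_0^T\!\!\int_0^\pi u^2\,dx\,dt .$$
Both Eq. (1.1) and $\mathcal A$ are invariant under the time changes $u\to\sqrt{\tau'(t)}\,u(x,\tau(t))$, $v\to v(x,\tau(t))$, where $\tau'>0$ and $\tau(t+T)=\tau(t)+T$.

We show that for all such solutions Eq. (1.3) is replaced by
$$\phi_k''=\Big(a_k+b\sum_{l=1}^N\phi_l^2\Big)\phi_k,\qquad k=1,\dots,N. \tag{1.4}$$
Our main result is the classification of the positive solutions, together with the sharp growth law for $N$.

Several ingredients are known. Equation (1.4) is a Garnier system, and its link with finite-gap potentials is classical (see [5]). Quasi-periodic nKdV solutions were constructed by Chen [6], and the spatially periodic nmKdV problem was treated in [7]. As far as we know, the solutions that are also periodic in time have not been determined. For the *elliptic* sinh-Gordon equation, doubly periodic solutions have finite genus [8, 9]; see [10] for recent work on their spectral curves. Our finiteness arguments adapt Hitchin's use of commuting monodromies [9]. We also use the comb maps of Marchenko and Ostrovskii [11], and a zero counting argument of the kind used by Bikbaev and Kuksin [12]. The main new step is to recast the periodicity conditions as an obstacle problem.

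The paper is arranged as follows. Sec. II collects the spectral properties of the nKdV equation, and Sec. III derives Eq. (1.4). In Sec. IV we classify the positive solutions, and in Sec. V we count them. Sec. VI treats the nmKdV equation, and Sec. VII lists open problems. Some lattice sums are evaluated in the Appendix.

## II. Properties of the nKdV equation

### A. Lax pair and monodromy

Put $w=u^2$. For $E\neq0$, Eq. (1.1) implies the compatibility of
$$\psi_{xx}+(v+E)\psi=0,\qquad \psi_t=\frac{1}{2E}\Big(w\psi_x-\tfrac12w_x\psi\Big). \tag{2.1}$$
Products of two solutions of the first equation satisfy
$$D_{xxx}+4(v+E)D_x+2v_xD=0 . \tag{2.2}$$

For a doubly periodic solution, let $M(E)$ and $\tilde M(E)$ transport $(\psi,\psi_x)$ over one period in $x$ and in $t$, respectively. These matrices have determinant one and commute. Moving the base point conjugates both by the same matrix. The matrix $M$ is entire, while $\tilde M$ is holomorphic for $E\ne0$, including $E=\infty$.

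It follows that the spectrum $\Sigma=\{E\in\mathbb R:|\mathrm{tr}\,M|\le2\}$ of $-\partial_x^2-v$ is independent of $t$. Also, $w_x=v_t$ gives $\int_0^Tw\,dt=2\pi\mathcal A$ for every $x$.

**Lemma 1.** *For a real doubly periodic solution, $\Sigma$ has finitely many gaps and $E=0$ is a band edge.*

*Proof.* In the variables $(\psi,\psi_x/\sqrt E)$, Eq. (2.1) gives
$$\tilde M=I+\frac{\pi\mathcal A}{\sqrt E}\begin{pmatrix}0&1\\-1&0\end{pmatrix}+O(E^{-1}),\qquad E\to+\infty .$$
So $\tilde M$ has nonreal eigenvalues for large $E$. A real matrix of determinant one that commutes with it is conjugate to a rotation. Hence all large $E$ lie in $\Sigma$, and only finitely many gaps are open.

At a time when $u\not\equiv0$, the function $u$ is a periodic or antiperiodic eigenfunction at $E=0$. Suppose there is a second one, $\hat u$, with Wronskian $W=u\hat u_x-u_x\hat u\ne0$. Multiply $u_{txx}+vu_t=-v_tu$ by $\hat u$ and integrate over a period. This gives $J:=\int u^2u_x\hat u\,dx=0$. But integration by parts gives
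$$3J=-\int u^3\hat u_x\,dx=-W\int u^2dx-J,$$
so $J\neq0$. Thus the eigenvalue is simple, and it is a band edge. ∎

### B. Finite-gap potentials

Let $\Sigma$ be $[E_0,\infty)$ with $N$ gaps $(E_j^-,E_j^+)$ removed, and put
$$R(E)=(E-E_0)\prod_j(E-E_j^-)(E-E_j^+).$$
We take $\sqrt R\sim E^{N+1/2}$ in the upper half plane $\mathbb C_+$. The following facts are standard [13, 14].

The finite-gap potentials with spectrum $\Sigma$ form a smoothly embedded $N$-torus, which contains every smooth periodic potential with this spectrum. As its $j$th angle $\vartheta_j$ makes one turn, a point $\mu_j$ moves once back and forth across the $j$th gap. One has
$$v=-E_0-\sum_j(E_j^-+E_j^+-2\mu_j). \tag{2.3}$$
The polynomial $D(E)=\prod_j(E-\mu_j)$ solves Eq. (2.2). Translation in $x$ increases each $\vartheta_j$, with
$$|\mu_{j,x}|=\frac{2|R(\mu_j)|^{1/2}}{|D'(\mu_j)|}, \tag{2.4}$$
where $D'=\partial_ED$. The Floquet solutions satisfy
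$$\psi_x/\psi=\big(\tfrac12D_x\pm i\sqrt R\big)/D, \tag{2.5}$$
and $D$ is their product. At a band edge $e$, $|D(e)|$ is the square of a real eigenfunction.

## III. Connection between doubly periodic solutions and static solutions of $\phi^4$ field theory

**Theorem 1.** *Let $(u,v)$ be a real doubly periodic solution of Eq. (1.1), and let $N$ be the number of gaps. If $N=0$, then $v=0$ and $u$ depends only on $t$. Otherwise there are constants $a_k$ and $b=\pm2$ such that, at each time,*
$$u=\mathrm{const}\cdot\phi_1,\qquad v=-a_1-b\sum_l\phi_l^2 ,$$
*where $\phi$ is a real solution of Eq. (1.4). No such representation has fewer than $N$ components.*

*Proof.* The case $N=0$ follows from Lemma 1 and Eq. (2.3). For $N\geq1$, choose $N$ edges $e_k$, one of which is $0$:

- If $0$ is the upper end of a gap, take all the $E_k^+$ and $b=2$.
- If $0$ is the lower end of a gap, take all the $E_k^-$ and $b=-2$.
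- If $0=E_0$, take $E_0,E_2^-,\dots,E_N^-$ and $b=-2$.

In each case the $e_k$ interlace the $\mu_k$, so the residues of $D/\prod(E-e_k)$ have the sign of $b$ or vanish. Therefore
$$\frac{D(E)}{\prod_k(E-e_k)}=1+\frac b2\sum_k\frac{\phi_k^2}{E-e_k}, \tag{3.1}$$
where $\phi_k$ is a real eigenfunction at $e_k$.

The coefficient of $1/E$ gives $\frac b2\sum\phi_k^2=\sum(e_k-\mu_k)$. By Eq. (2.3), $v=v_*-b\sum\phi_l^2$ with $v_*$ constant. The equation $\phi_k''=-(v+e_k)\phi_k$ is then Eq. (1.4) with $a_k=-v_*-e_k$. Relabel so that $e_1=0$. This eigenvalue is simple, so $u$ is a multiple of $\phi_1$.

Now take any representation with $N'$ components, and set $e_k=a_1-a_k$. The right side of Eq. (3.1) then solves Eq. (2.2) and is bounded in $x$. Off the spectrum, the only bounded solutions are multiples of $D$. Clearing denominators shows that $D$ divides a monic polynomial of degree $N'$, so $N'\ge N$. ∎

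For $N=1$ we recover Eq. (1.3). The three choices of edges give the sn, cn and dn waves of [1].

## IV. Classification of the positive solutions

From now on $u>0$, so that $E_0=0$.

A *convex chain* is a finite, possibly empty, set of points $(n_j,m_j)$ with
$$0<n_1<\dots<n_N,\qquad m_1>\dots>m_N>0,$$
whose successive slopes strictly increase. It is a *lattice chain* if all the coordinates are integers.

### A. The periodicity conditions

Fix $\mathcal A>0$ and any finite-gap set $\Sigma$ with $E_0=0$. Define on $\mathbb C_+$
$$p=\int_0^E\frac{P\,dE}{2\sqrt R},\qquad q=\mathcal A\int_E^\infty\frac{Q\,dE}{2E\sqrt R}. \tag{4.1}$$
Here $P$ and $Q$ are monic of degree $N$, and are fixed by requiring both integrands to have zero integral over each gap. Each has one simple zero in each gap. We call the zeros of $P$ $z_j$.

On the bands, $p$ increases from $0$ to $\infty$ and $q$ decreases from $\infty$ to $0$. Both are imaginary for $E<0$. On the $j$th gap their real parts are constants $n_j$ and $m_j$. We call the points $(n_j,m_j)$ the *vertices* of $\Sigma$. Near $E=0$ we have $q\sim\beta/\sqrt E$ with $\beta>0$.

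We use the following result of [11]. The function $p=X+iY$ maps $\mathbb C_+$ conformally onto a *comb*. This is the quadrant $X,Y>0$ with the slits $\{X=n_j,\ Y\le h_j\}$ removed, where $h_j>0$. Every such comb arises from exactly one $\Sigma$. The potentials with spectrum $\Sigma$ have period $\pi$ exactly when all the $n_j$ are integers.

**Lemma 2.** *$\Sigma$ is the spectrum of a positive doubly periodic solution of mass $\mathcal A$ if and only if all its vertices are lattice points. In that case each point of the torus of $\Sigma$ is the initial value $v(\cdot,0)$ of such a solution, which is unique up to a time change.*

*Proof.* Take such a solution. Since $u$ is the eigenfunction at $E=0$, we have $w=\gamma(t)\prod\mu_j$ with $\gamma>0$. By Eqs. (2.1) and (2.5), $\tilde M$ acts on a Floquet solution by the factor $e^{i\pi\hat q}$, where
$$\hat q=\frac1{2\pi iE}\int_0^Tw\,\frac{\frac12D_x+i\sqrt R}{D}\,dt .$$
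Here we used $\int_0^Tw_x\,dt=0$. Put $\rho=(\prod E_j^-E_j^+)^{1/2}$, so that $\sqrt R\sim(-1)^N\rho\sqrt E$ near $0$. Then
$$\hat q\sim\frac{\mathcal A}{\sqrt E}\quad(E\to\infty),\qquad \hat q\sim\frac{\rho}{2\pi\sqrt E}\int_0^T\gamma\,dt\quad(E\to0). \tag{4.2}$$

Away from $E=0$, the eigenvalue $e^{i\pi\hat q}$ is holomorphic and nonzero on the Riemann surface of $\sqrt R$. Exchanging the sheets inverts it. So $d\hat q$ is odd, and its only pole is a double pole at $0$. Thus $d\hat q$ has the form in Eq. (4.1), with some monic $Q$.

The eigenvalue is real on each gap and equals $\pm1$ at the ends. Hence $\hat q$ takes the same integer value at both ends. It follows that $\hat q=q$ and that the $m_j$ are integers.

Conversely, suppose that the vertices are lattice points. Set $\gamma=2\pi\beta/(\rho T)$ and $w=\gamma\prod\mu_j$, and define a flow on the torus by
$$\vartheta_{j,t}=\frac{w}{2\mu_j}\,\vartheta_{j,x}. \tag{4.3}$$
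Let $\epsilon_j=(-1)^{N-j}$, which is the sign of $D'(\mu_j)$. For polynomials $\zeta$ of degree less than $N$, introduce the Abel coordinates and half periods
$$I_\zeta=\sum_j\int^{\vartheta_j}\frac{\epsilon_j\zeta(\mu_j)\,|d\mu_j|}{|R(\mu_j)|^{1/2}},\qquad \Gamma_j(\zeta)=\int_{E_j^-}^{E_j^+}\frac{\epsilon_j\zeta\,dE}{|R|^{1/2}} .$$
By real Jacobi inversion [13, 14], the $I_\zeta$ identify the torus with $\mathbb R^N$ modulo the periods $2\Gamma_j$. Equation (2.4) and Lagrange interpolation give
$$\partial_xI_\zeta=2\sum_j\frac{\zeta(\mu_j)}{D'(\mu_j)}=\text{const},\qquad \partial_tI_\zeta=w\sum_j\frac{\zeta(\mu_j)}{\mu_jD'(\mu_j)}=(-1)^{N+1}\gamma\zeta(0).$$
Both flows are linear, so they commute. By Eqs. (2.3) and (4.3), $v_t=2\sum\mu_{j,t}=w_x$. Thus $u=\sqrt w$ solves Eq. (1.1).

To find the period in $t$, integrate $q\zeta\,dE/\sqrt R$ around $\mathbb C_+$ and take the imaginary part. The integrand is real on the bands and for $E<0$. On the $j$th gap, $\sqrt R=i\epsilon_j|R|^{1/2}$. Including half of the residue at $0$, we obtain
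$$2\sum_jm_j\Gamma_j(\zeta)=(-1)^{N+1}\frac{2\pi\beta}{\rho}\zeta(0)=T\,\partial_tI_\zeta .$$
So the solution has period $T$. Its $\hat q$ is a multiple of $q$, and by Eq. (4.2) it has the same coefficient $\beta$ at $0$. Hence its mass is $\mathcal A$.

Finally, any solution with spectrum $\Sigma$ obeys $v_t=\gamma(t)\,\partial_x\prod\mu_j$. This is the flow (4.3) run at a variable speed. Equation (4.2) fixes $\int_0^T\gamma\,dt$, which gives uniqueness up to a time change. ∎

### B. Convexity

It remains to decide which sets of points are the vertices of some $\Sigma$. Put
$$G=-\frac{dq}{dp}=\frac{\mathcal AQ}{EP}.$$

**Lemma 3.** *$\mathrm{Im}\,G<0$ in $\mathbb C_+$, and $G$ strictly decreases between its poles $0,z_1,\dots,z_N$. The vertices form a convex chain.*

*Proof.* For real $\lambda$, the nonzero polynomial $\mathcal AQ-\lambda EP$ has degree at most $N+1$. Its integral over each gap against $1/(E\sqrt R)$ vanishes, so it changes sign in each gap.

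If $Q(z_j)=0$, we could choose $\lambda$ to make $z_j$ a multiple zero. That gap would then hold at least three zeros, giving $N+2$ in all. This is impossible, so each $z_j$ is a pole of $G$.

Since $N$ roots of $G=\lambda$ are real, all its roots are real. Hence $\mathrm{Im}\,G$ has one sign in $\mathbb C_+$, and the sign is negative because $G\sim\mathcal A/E$. All residues of $G$ are therefore positive, which gives the monotonicity.

Now take $\lambda=G(E_j^-)$. By monotonicity, the root inside the $j$th gap lies in $(z_j,E_j^+)$. Hence $G(E_j^+)<G(E_j^-)$. So the slope $-G$ strictly increases along the bands and across the gaps. The graph of $q$ against $p$ is therefore strictly convex and decreasing, and it contains the vertices. ∎

### C. An obstacle problem

Regard $q$ as a function on the comb. For real $X>0$, let $q(X)$ denote the height of the graph just described. Define
$$F(X,Y)=\mathrm{Im}\int q\,dp ,$$
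normalized to vanish on the last band.

**Lemma 4.** *$F$ is bounded and continuous on the closed quadrant minus the origin. It is subharmonic inside, and harmonic off the slits. Moreover*
$$F(X,0)=0,\qquad F(0,Y)=\frac{\pi\mathcal A}2,\qquad F(X,Y)\le Yq(X). \tag{4.4}$$
*For $Y>0$, the last relation is an equality exactly on the slits. At every vertex,*
$$n_jm_j<\mathcal A,\qquad m_jh_j\le\frac{\pi\mathcal A}2. \tag{4.5}$$

*Proof.* The form $q\,dp$ is real on the bands and for $E<0$. On both sides of the $j$th slit, $\mathrm{Im}(q\,dp)=m_j\,dY$. So $F=0$ on the real axis, and $F=m_jY$ on both sides of the slit.

At infinity $q=\mathcal A/p+O(p^{-3})$, which gives $F(0,Y)=\pi\mathcal A/2$. At the origin $q$ has a simple pole in $p$ with real residue, so $F$ is bounded.

Off the slits, $F_Y=\mathrm{Re}\,q$ and $F_{YY}=\mathrm{Im}\,G<0$. This proves the inequality in Eq. (4.4) and its equality case.

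Next let $\Delta(Y)$ be the jump of $F_X=\mathrm{Im}\,q$ from the left side of a slit to the right. It vanishes at $Y=0$ and $Y=h_j$. Its derivative is $G(E_-)-G(E_+)$, where $E_-<z_j<E_+$ are the two preimages of $n_j+iY$.

As $Y$ grows, both preimages move toward $z_j$. By Lemma 3, $\Delta'$ decreases. So $\Delta$ is concave and positive, and $F$ is subharmonic across the slit. The tip is a removable point.

The maximum principle now gives $F\le\mathcal A\arg p$. At a tip this reads $m_jh_j\le\mathcal A\arctan(h_j/n_j)$, which implies Eq. (4.5). ∎

Fix a nonempty convex chain $S=\{(n_j,m_j)\}$. A *subsolution* is a bounded function $f$, continuous on the closed quadrant minus the origin and subharmonic inside, such that
$$f(X,0)\le0,\qquad f(0,Y)\le\frac{\pi\mathcal A}2,\qquad f(n_j,Y)\le m_jY\quad\text{for all }j.$$

**Lemma 5.** *There is exactly one $\Sigma$ whose vertices belong to $S$ and which satisfies $q(n_j)\le m_j$ for all $j$. Its function $F$ is the largest subsolution. The point $(n_j,m_j)$ is a vertex if and only if some subsolution satisfies $f(n_j,Y)=m_jY$ for some $Y>0$.*

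*Proof.* Fix $H>\pi\mathcal A/(2\min m_j)$. For $h\in[0,H]^{|S|}$, let $q_h$ belong to the comb with slits of height $h_j$ at $n_j$.

The numbers $q_h(n_j)$ are continuous in $h$, also where some heights vanish. Indeed, the combs vary continuously in Carathéodory's sense and have uniformly locally connected boundaries. The conformal maps therefore vary continuously up to the boundary [15], and so do the edges $E_j^\pm$. When a gap shrinks to a point, its condition on $Q$ becomes the vanishing of $Q$ at that point. The linear system for $Q$ stays nonsingular, and the integrals (4.1) are continuous.

By Brouwer's theorem, the map
$$h_j\mapsto\min\big\{H,\ \max\{0,\ h_j+q_h(n_j)-m_j\}\big\}$$
has a fixed point. The value $h_j=H$ would require $q_h(n_j)\geq m_j$, which the second bound in Eq. (4.5) excludes. Hence $q_h(n_j)\le m_j$, with equality when $h_j>0$. This proves existence, and Eq. (4.4) shows that $F$ is a subsolution.

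For any subsolution $f$, the difference $f-F$ is bounded and subharmonic off the slits. It is nonpositive on the slits and on both axes. So $f\le F$ by Lindelöf's maximum principle.

Two spectra with the stated properties thus have the same $F$. By Lemma 4 they have the same slits, so they coincide.

Finally, if $f(n_j,Y)=m_jY$ with $Y>0$, then
$$m_jY\le F(n_j,Y)\le Yq(n_j)\le m_jY .$$
Equality throughout forces a slit at $n_j$ with $q(n_j)=m_j$. For the converse, take $f=F$. ∎

### D. The classification

**Theorem 2.** *The vertices of every positive doubly periodic solution form a lattice chain. Conversely, for each lattice chain $S$ with $N$ points there is a finite threshold $\mathcal A_*(S)$ with the following properties.*

1. *Solutions of mass $\mathcal A$ with vertex set $S$ exist if and only if $\mathcal A>\mathcal A_*(S)$.*
2. *They all have the same spectrum. Up to time changes fixing $t=0$, they form one $N$-dimensional torus.*
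3. *$\mathcal A_*(S)\ge\max n_jm_j$, and $\mathcal A_*(S')\le\mathcal A_*(S)$ for $S'\subset S$.*
4. *If $S$ lies on a hyperbola $nm=B$, then $\mathcal A_*(S)=B$.*

*Proof.* The first assertion and item 2 follow from Lemmas 2, 3 and 5. The empty chain has threshold $0$. Otherwise, call $S$ *admissible* at $\mathcal A$ if all its points are vertices in Lemma 5.

If $S$ is admissible, its function $F$ remains a subsolution when $\mathcal A$ is increased or points are deleted. By Lemma 5, both operations preserve admissibility.

Admissibility also survives a small decrease of $\mathcal A$. To see this, let $\mathcal A_i\uparrow\mathcal A$. The corresponding heights are bounded. By continuity and uniqueness, their only limit point is the vector of heights at $\mathcal A$, and all its entries are positive.

We next show that $S$ is admissible for large $\mathcal A$. Through $(n_j,m_j)$, draw a line of negative slope that passes strictly below the other points. Add $\kappa(X-n_j)^2/2$ with $\kappa>0$ small. The resulting parabola $\varpi$ still passes below the other points, and it has a first zero $X_0>n_j$. Define
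$$f=\max\Big\{0,\ Y\varpi(X)-\frac\kappa6(Y-1)_+^3\Big\}\quad\text{for }X<X_0,$$
and $f=0$ otherwise.

The second entry has Laplacian $\kappa Y-\kappa(Y-1)_+\ge0$ and is nonpositive at $X=X_0$. So $f$ is subharmonic. It is bounded, hence a subsolution for large $\mathcal A$. Also $f(n_j,Y)=m_jY$ for $Y\le1$, so the point is a vertex. Together with Eq. (4.5), this proves items 1 and 3.

For item 4, let $\mathcal A>B$. Then $B\arg p$ is a subsolution, and $F-B\arg p$ is positive off the slits. If there were no slit at $n_j$, Hopf's lemma at $(n_j,0)$ would give $q(n_j)>B/n_j=m_j$. This contradicts Lemma 5. ∎

For $N=1$, Eq. (4.3) gives the dn traveling wave. With $n$ periods in $x$ and $m$ in $t$, its mass is $4nm\,\mathbf K\mathbf E/\pi^2$, where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals. This runs from $nm$ to $\infty$, in agreement with item 4.

**Corollary.** *For $\mathcal A\le1$, every positive doubly periodic solution is independent of $x$. For $1<\mathcal A\le2$, the only other one, up to translations and time changes, is the dn wave with $n=m=1$. For every $\mathcal A>2$, there are solutions that no time change turns into traveling waves.*

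*Proof.* The only lattice point with $nm<2$ is $(1,1)$, and its threshold is $1$. The chain $\{(1,2),(2,1)\}$ has threshold $2$. Its solutions need two components by Theorem 1, whereas a traveling wave needs only one. ∎

## V. The number of solutions

Let $Z(\mathcal A)$ be the number of tori of positive solutions with mass $\mathcal A$. Let $N_{\max}(\mathcal A)$ be the largest number of components among them.

**Theorem 3.** *As $\mathcal A\to\infty$,*
$$N_{\max}(\mathcal A)\sim\Big(\frac{\mathcal A}{2\pi^2}\Big)^{1/3}\ln\mathcal A ,$$
*and $\ln Z(\mathcal A)$ lies between two positive multiples of $\mathcal A^{1/3}\ln\mathcal A$.*

The same order of growth is known for the number of vertices of the integer hull of a hyperbola [16, 17]. Our extremal chain is a hyperbolic version of Jarník's polygon [18]. The additional difficulty here is that the chain must be realized by a solution with almost no loss of mass.

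### A. Upper bounds

Take consecutive vertices numbered $0,\dots,J$, with edge vectors $(r_i,-s_i)$. Put $\Lambda=\ln(n_J/n_0)$. Then $\sum r_i/n_i\le\Lambda$, and Eq. (4.5) gives
$$\sum_i n_{i-1}s_i=n_0m_0-n_Jm_J+\sum_i r_im_i\le\mathcal A(1+\Lambda).$$

Call an edge *short* if $n_i/n_{i-1}\le1+1/\ln\mathcal A$. Only $O(\ln^2\mathcal A)$ edges are not short. The Cauchy–Schwarz inequality gives
$$\sum_{\rm short}\sqrt{r_is_i}\le(1+o(1))\sqrt{\mathcal A}\,(1+\Lambda). \tag{5.1}$$

At most $2\mathcal A^{1/3}$ vertices lie outside the range $\mathcal A^{1/3}\le n\le\mathcal A^{2/3}$. Within this range, $\Lambda\le\frac13\ln\mathcal A$.

Fix $\varepsilon>0$ and put $K=(1+\varepsilon)(\pi^4\mathcal A/16)^{1/3}$. Let $C(K)$ be the number of coprime pairs $(r,s)$ of positive integers with $rs\le K$. The edges have distinct directions. So if at least $C(K)$ edges in the range were short, Eq. (A1) would make the left side of Eq. (5.1) at least
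$$(1+o(1))\,(1+\varepsilon)^{3/2}\,\tfrac13\sqrt{\mathcal A}\,\ln\mathcal A .$$
This is impossible. Since $C(K)\sim(1+\varepsilon)(\mathcal A/2\pi^2)^{1/3}\ln\mathcal A$, the upper bound for $N_{\max}$ follows.

A chain is determined by its first vertex and its set of edges. The first vertex and the edges that are not short can be chosen in $e^{O(\ln^3\mathcal A)}$ ways. Now apply Eq. (5.1) to the whole chain, and put $\kappa=\mathcal A^{-1/6}$. The number of possible sets of short edges is at most
$$e^{O(\kappa\sqrt{\mathcal A}\ln\mathcal A)}\prod_{r,s\ge1}\big(1+e^{-\kappa\sqrt{rs}}\big)=e^{O(\mathcal A^{1/3}\ln\mathcal A)},$$
by Eq. (A2). This bounds $Z$.

### B. Lower bounds

Order the coprime pairs $(r,s)$ with $rs\le K$ by decreasing $\lambda=s/r$. Use the vectors $(r,-s)$ as the edges of a polygon from the $m$ axis to the $n$ axis. Let $S$ consist of the endpoints of the edges with
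$$K^{-1}\ln^4K\le\lambda\le K/\ln^4K .$$

Put $B=16K^3/\pi^4$. The Appendix shows that $|S|\sim(B/2\pi^2)^{1/3}\ln B$. It also shows that both endpoints of each of these edges satisfy, uniformly,
$$n\sim\sqrt{B/\lambda},\qquad m\sim\sqrt{B\lambda}. \tag{5.2}$$

Put $c=1/6$. We claim that the polygon through the points $(n_j,\ m_j-cB/n_j)$ is convex for large $K$.

At a vertex of $S$ between edges of widths $r$ and $r'$, the slope jumps by at least $1/(rr')$. Subtracting $cB/n$ lowers this jump by $cB(r+r')/(n_{j-1}n_jn_{j+1})$. By Eq. (5.2), both widths are at most $(1+o(1))\,n_j\sqrt{K/B}$. The ratio of the loss to the jump is therefore at most
$$(1+o(1))\,\frac{2cK^{3/2}}{\sqrt B}=\frac{\pi^2}{12}+o(1)<1,$$
which proves the claim.

Fix a point of $S$, and let $\ell(X)$ be the line containing an adjacent edge of the new polygon. By convexity, $\ell(n_i)+cB/n_i\le m_i$ for all $i$, with equality at the chosen point.

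By Eq. (5.2), $\ell$ has slope $\sim-(1-c)\lambda$ and intercept $\sim2(1-c)\sqrt{B\lambda}$. Hence there is $\eta=\eta(K)\to0$ such that
$$X\ell(X)\le(1-c+\eta)B\quad\text{for all }X>0,\qquad n_im_i\ge(1-\eta)B\quad\text{for all }i .$$

Write $\theta=\arg p$ and fix a small $\delta>0$. Let $g_\delta(\theta)$ equal $\tan\theta$ for $\theta\le\delta$, and continue it along its tangent line. This is a convex function of the harmonic function $\theta$, so it is subharmonic. Also $g_\delta<\tan\theta$ for $\theta>\delta$. Define
$$f_0=(1-\eta)B\,g_{2\delta}(\theta),\qquad f_1=Y\ell(X)+cB\,g_\delta(\theta).$$

On the ray $\theta=2\delta$, for large $K$,
$$f_1-f_0\le B\big[2\eta\tan2\delta-c\big(\tan2\delta-g_\delta(2\delta)\big)\big]<0 .$$
So the function $f$ equal to $\max(f_0,f_1)$ for $\theta\le2\delta$, and to $f_0$ elsewhere, is subharmonic.

This function is bounded and vanishes on the real axis. It satisfies $f(n_i,Y)\le m_iY$ for all $i$, with equality at the chosen point when $\theta\le\delta$. Finally, $f(0,Y)\le\frac\pi2B\sec^22\delta$.

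By Lemma 5, $S$ is admissible at $\mathcal A=B\sec^22\delta$. Letting $K\to\infty$ and then $\delta\to0$ gives the lower bound for $N_{\max}$. Every subset of $S$ is also admissible, so $Z\ge2^{|S|}$. This proves Theorem 3. ∎

## VI. Doubly periodic solutions of the nmKdV equation

We consider smooth real solutions of Eq. (1.2) with $\tilde u$ and $\sigma$ doubly periodic. We assume that $\tilde u_t(\cdot,t)\not\equiv0$ for every $t$. Some such condition is needed, because Eq. (1.2) allows arbitrary substitutions $t\to\tau(t)$. A periodic $\tau$ would make any solution periodic in time.

### A. The defocusing case

The functions $W_\pm=\sigma\pm2\tilde u_t$ satisfy $\partial_xW_\pm=\pm2\tilde uW_\pm$. At each time, at least one of them is nowhere zero. Its periodicity forces $\int_0^\pi\tilde u\,dx=0$.

Hence $W_+$ and $W_-$ have equal means, so both are nowhere zero and have the same sign. Reversing $t$ if necessary, we take them negative. Put
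$$u=(-W_+/2)^{1/2},\qquad v=-\tilde u_x-\tilde u^2 .$$
Then $u_x/u=\tilde u$ and $v_t=-\tilde uW_+=(u^2)_x$. So $u$ is a positive doubly periodic nKdV solution.

Conversely, any such $u$ gives a solution $\tilde u=u_x/u$, $\sigma=-2u^2-2\tilde u_t$ of Eq. (1.2). If $\tilde u_t\equiv0$ at some time, then $\sigma\tilde u\equiv0$ with $\sigma<0$, which forces $N=0$.

Thus *Theorems 2 and 3 and the Corollary, with the empty chain omitted, classify these defocusing solutions up to time reversal*. Here
$$\tilde u=\phi_1'/\phi_1,\qquad \mathcal A=\frac1{4\pi^2}\iint|\sigma|\,dx\,dt .$$

### B. The focusing case

**Theorem 4.** *For a focusing solution as above, at each time*
$$\tilde u^2-i\tilde u_x=\mathrm{const}-2\,\phi\cdot\phi,\qquad \phi''=\mathsf a\phi+2(\phi\cdot\phi)\phi ,$$
*where $\phi:\mathbb R\to\mathbb C^N$, $N$ is finite, and $\mathsf a$ is a complex symmetric matrix independent of $x$.*

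*Proof.* Put $w=-\sigma/2-i\tilde u_t$ and $v=\tilde u^2-i\tilde u_x$. Then $w_x=2i\tilde uw=v_t$. So $|w|$ is positive and independent of $x$, and $u=\sqrt w$ is a complex solution of Eq. (1.1). After a time change, $|w|=1$. Direct substitution gives $2(uu_{xt}-u_xu_t)+u^4=1$.

By Eq. (2.1), the function $\chi=u\psi_x-u_x\psi$ satisfies $\chi_t=(u_t/u)\chi-\psi/(2u)$, and hence
$$\chi_{tt}=\Big(\frac{u_{tt}}u-\frac1{4E}\Big)\chi .$$
This is a Hill equation with spectral parameter $1/(4E)$. Its monodromy is not scalar for all $E$, so neither is $\tilde M$.

The traceless parts of the commuting matrices $M$ and $\tilde M$ are proportional, with a factor independent of $x$. Therefore, at a fixed time,
$$\frac{M_{12}(E;x)}{M_{12}(E;0)}=\frac{\tilde M_{12}(E;x)}{\tilde M_{12}(E;0)} .$$
The left side is meromorphic on $\mathbb C$, and the right side is meromorphic at $\infty$. The ratio is thus rational in $E$. Its poles lie in a fixed finite set and have bounded order.

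The ratio solves Eq. (2.2), so clearing denominators gives a solution that is polynomial in $E$. Let $D$ be such a solution of least degree $N$. Its leading coefficient is constant, and we normalize it to $1$. The first integral
$$R=\tfrac12DD_{xx}-\tfrac14D_x^2+(v+E)D^2$$
is independent of $x$ and monic of degree $2N+1$. Comparing coefficients shows that $v$ equals a constant plus twice the sum of the roots of $D$.

Choose a monic factor $\Pi$ of $R$ of degree $N$, and work in the algebra $\mathbb C[E]/(\Pi)$. By minimality, $D(e;\cdot)\not\equiv0$ at each root $e$ of $\Pi$. So at some $x_0$ the element $D$ is invertible and has a square root.

Solve $\psi''=-(v+E)\psi$ in this algebra, with $\psi^2=D$ and $2\psi\psi'=D_x$ at $x_0$. Since $R=0$ in the algebra, the second derivatives of $\psi^2$ and $D$ also agree at $x_0$. Both solve Eq. (2.2), so $\psi^2=D$ everywhere.

The bilinear form $\langle\psi_1,\psi_2\rangle=\sum\mathrm{Res}\,(\psi_1\psi_2/\Pi)$ is symmetric and nondegenerate. Multiplication by $E$ is symmetric with respect to it. Expanding $D/\Pi$ at infinity gives $v=\mathrm{const}-2\langle\psi,\psi\rangle$. Let $\phi$ be the coordinates of $\psi$ in an orthonormal basis. ∎

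## VII. Open problems

1. Theorem 1 covers nKdV solutions that change sign, but Theorem 2 does not. For these solutions the pole of $q$ lies at an interior band edge. Can they be classified by an obstacle problem as well?

2. Theorem 4 does not classify the focusing solutions. Which lattice configurations occur in that case?

3. We have computed $\mathcal A_*(S)$ only for chains on a hyperbola. Is there a formula for general chains?

4. Does $\ln Z(\mathcal A)/(\mathcal A^{1/3}\ln\mathcal A)$ have a limit?

## Appendix

Let $d$ be the divisor function. Dirichlet's estimate $\sum_{k\le K}d(k)=K\ln K+O(K)$, Möbius inversion and partial summation give
$$C(K)\sim\frac6{\pi^2}K\ln K,\qquad \sum_{\substack{rs\le K\\ \gcd(r,s)=1}}\sqrt{rs}\sim\frac4{\pi^2}K^{3/2}\ln K , \tag{A1}$$
and
$$\sum_{r,s\ge1}e^{-\kappa\sqrt{rs}}=O\big(\kappa^{-2}\ln(1/\kappa)\big),\qquad\kappa\to0. \tag{A2}$$

In Sec. V B, an edge with $\lambda>K/\ln^4K$ has $r<\ln^2K$. There are $O(K\ln\ln K)$ such edges, and by symmetry the same holds at the other end. Hence $|S|\sim C(K)\sim(B/2\pi^2)^{1/3}\ln B$.

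The coordinate $n$ of an endpoint of the edge $\lambda$ is the sum of $r$ over the pairs with $s/r>\lambda$, or with $s/r\ge\lambda$. Put $r_0=\sqrt{K/\lambda}$, so that $\ln^2K\le r_0\le K/\ln^2K$.

For each $r\le r_0$, the number of $s$ between $\lambda r$ and $K/r$ that are coprime to $r$ is
$$\frac{\varphi(r)}r\Big(\frac Kr-\lambda r\Big)+O(d(r)),$$
where $\varphi$ is Euler's function. Since $\sum_{r\le r_0}\varphi(r)/r\sim6r_0/\pi^2$ and $\sum_{r\le r_0}r\varphi(r)\sim2r_0^3/\pi^2$, we obtain
$$n=\sum_{r\le r_0}\varphi(r)\Big(\frac Kr-\lambda r\Big)+O(r_0^2\ln r_0)\sim\frac4{\pi^2}Kr_0=\sqrt{B/\lambda},$$
uniformly in $\lambda$. Exchanging $r$ and $s$ gives the formula for $m$ in Eq. (5.2).
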